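\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\title{Global consistency of the B\"acklund transformation for the spin Calogero-Moser system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the initial value problem for the B\"acklund transformation (BT) of the spin Calogero-Moser (sCM) system for all complex times, in the rational, trigonometric, hyperbolic, and elliptic cases. This overdetermined problem was known to be consistent up to the first collision or blow-up. We show that every solution continues to the complement of a discrete set of times and is encoded by an explicit meromorphic function on $\C^2$. Collisions between particles of the two coupled systems are removable singularities. In the first three cases, a singularity requires a collision within one system; in the elliptic case, the spins can blow up without any collision. We also determine all initial data that satisfy the constraints of the BT.
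\end{abstract}

\section{Introduction}

The spin Calogero-Moser (sCM) systems \cite{GH,KBBT} are integrable models of particles with spin in one dimension. Gibbons, Hermsen, and Wojciechowski \cite{GHW} found a B\"acklund transformation (BT) that couples two such systems by first-order equations. The same equations govern the sCM system in discrete time \cite{Zab,PZ} and the poles of solitons of the spin Benjamin-Ono and spin non-chiral intermediate long-wave equations \cite{BLL1,BLL2}.

The BT has more equations than unknowns. Berntson \cite{Ber} proved that it is consistent in the rational, trigonometric, and hyperbolic cases. Berntson, Langmann, and Lenells \cite{BLL2} treated the elliptic case, which requires a dynamical background matrix. Both results start from data that are assumed to satisfy the constraints, and both stop at the first collision or blow-up; continuation through collisions is raised as a problem in \cite[Section~2.1]{BLL2}. In this paper we continue all solutions to all times and solve the constraints completely.

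Fix $\ell,\delta>0$, and let $\zeta$ be the Weierstrass function with half-periods $\ell$ and $\ii\delta$. The rational (I), trigonometric (II), hyperbolic (III), and elliptic (IV) cases correspond to
\begin{equation}\label{eq:alpha}
\alpha(z)\coloneqq\begin{cases}
1/z & \text{(case I)}\\
\kappa\coth\kappa z & \text{(cases II and III)}\\
\zeta(z)-\zeta(\ii\delta)z/(\ii\delta) & \text{(case IV)},
\end{cases}
\end{equation}
where $\kappa\coloneqq\ii\pi/2\ell$ in case II and $\kappa\coloneqq\pi/2\delta$ in cases III and IV. The poles of $\alpha$ form the group $\Lambda=\{0\}$, $2\ell\Z$, $2\ii\delta\Z$, and $2\ell\Z+2\ii\delta\Z$, respectively. We put $V\coloneqq-\alpha'$ and $\rho\coloneqq\alpha^2-V$; the function $\rho$ is constant in cases I--III.

Let $N,M,d\geq1$. The $N$-body sCM system has positions $a_j\in\C$, column vectors $|e_j\rangle\in\C^d$, and row vectors $\langle f_j|$. With $P_j\coloneqq|e_j\rangle\langle f_j|$, its equations are
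\begin{equation}\label{eq:sCMa}
\ddot a_j=-4\sum_{k\neq j}\tr(P_jP_k)V'(a_j-a_k)
\end{equation}
and
\begin{equation}\label{eq:sCMb}
|\dot e_j\rangle=2\ii\sum_{k\neq j}V(a_j-a_k)P_k|e_j\rangle,\qquad
\langle\dot f_j|=-2\ii\sum_{k\neq j}V(a_j-a_k)\langle f_j|P_k,
\end{equation}
with the normalization $\langle f_j|e_j\rangle=1$, which \eqref{eq:sCMb} preserves. A second sCM system, with $M$ particles, has variables $b_j$, $|g_j\rangle$, $\langle h_j|$ and projectors $Q_j\coloneqq|g_j\rangle\langle h_j|$. We write $P\coloneqq\sum_jP_j$ and $Q\coloneqq\sum_jQ_j$. The BT is
\begin{equation}\label{eq:BT}
\begin{split}
\dot a_j\langle f_j|&=2\ii\langle f_j|\Big(K+\sum_{k\neq j}P_k\alpha(a_j-a_k)-\sum_{k}Q_k\alpha(a_j-b_k)\Big)\quad(j=1,\ldots,N),\\
\dot b_j|g_j\rangle&=2\ii\Big(K+\sum_{k}P_k\alpha(b_j-a_k)-\sum_{k\neq j}Q_k\alpha(b_j-b_k)\Big)|g_j\rangle\quad(j=1,\ldots,M),
\end{split}
\end{equation}
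where the background $K\in\C^{d\times d}$ obeys
\begin{equation}\label{eq:Kdot}
\dot K=\ii\sum_{j\neq k}P_jP_k\rho'(a_j-a_k)-\ii\sum_{j\neq k}Q_jQ_k\rho'(b_j-b_k).
\end{equation}
In cases I--III, $K$ is constant, and $K=0$ gives the BT of \cite{Ber}. The matrices in parentheses in \eqref{eq:BT} are the constant Laurent coefficients, at $x=a_j$ and $x=b_j$, of
\begin{equation}\label{eq:U}
U(x,t)\coloneqq K+\sum_{j=1}^NP_j\alpha(x-a_j)-\sum_{j=1}^MQ_j\alpha(x-b_j).
\end{equation}

By the \emph{first-order system} we mean \eqref{eq:BT} and \eqref{eq:Kdot}, together with \eqref{eq:sCMb} for both sets of spins. We call initial values of the positions, spins, and background \emph{admissible} if
\begin{itemize}
\item the $N+M$ positions are distinct modulo $\Lambda$, and $\langle f_j|e_j\rangle=\langle h_k|g_k\rangle=1$;
\item \eqref{eq:BT} holds for some numbers $\dot a_j$ and $\dot b_j$, which are then unique;
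\item in case IV, $P=Q$, so that $N=M$.
\end{itemize}
The known consistency results can be summarized as follows \cite{Ber,BLL2}.

\begin{proposition}[Local consistency]\label{prop:local}
For admissible data, the first-order system has a unique solution for as long as all variables stay finite and the $N+M$ positions stay distinct modulo $\Lambda$. Both sets of variables then solve the sCM system.
\end{proposition}

Our main result removes these restrictions. Its proof does not use Proposition~\ref{prop:local}.

\begin{theorem}[Global consistency]\label{thm:global}
In each case I--IV, let admissible data be given at $t=0$. The first-order system has a unique solution near $t=0$, and there is a closed discrete set $\Sigma\subset\C\setminus\{0\}$ such that the following hold.
\begin{enumerate}
\item[(a)] The solution continues holomorphically along every path in $\C\setminus\Sigma$ that starts at $0$. The continuation solves the first-order system and both sCM systems, and the positions within each system stay distinct modulo $\Lambda$. At a time when $a_j-b_k\in\Lambda$, the term $\langle f_j|g_k\rangle\alpha(a_j-b_k)$ in \eqref{eq:BT} has a removable singularity.
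\item[(b)] The function $U$ extends to a single-valued meromorphic function on $\C^2$, namely
\begin{equation}\label{eq:Uglobal}
U(x,t)=K|_{t=0}+W(x,t)-\tilde W(x,t).
\end{equation}
Here $W$ is given by \eqref{eq:W13} or \eqref{eq:W4} in terms of the initial positions, velocities, and spins of the first system, and $\tilde W$ is the same expression for the second system.
\item[(c)] For each $t_*\in\Sigma$ there is an $m\geq1$ such that, as functions of $(t-t_*)^{1/m}$ near $0$, the positions are holomorphic and $P_j$, $Q_j$, and $K$ are meromorphic.
\item[(d)] In cases I--III, $\Sigma$ can be taken to be the set of times at which two particles of the same system collide. In case I, it has at most $N(N-1)+M(M-1)$ points.
\item[(e)] In case IV with $N=M=4$ and $d=2$, there are admissible data for which the $P_j$ become unbounded at a finite positive time while all differences of positions stay constant.
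\end{enumerate}
\end{theorem}

We turn to the initial data. A \emph{seed} consists of positions $a_j,b_k$ that are distinct modulo $\Lambda$ and of nonzero vectors $\langle f_j|$ and $|g_k\rangle$. A \emph{completion} of a seed is a choice of $|e_j\rangle$, $\langle h_k|$, and $K$ that makes the data admissible. A completion is determined by its function $U(x)$.

In cases I--III we work on the Riemann sphere, with coordinate $w=x$ in case I and $w=\ee^{2\kappa x}$ in cases II and III. In case IV we work on $\C/\Lambda$. A seed defines a rank-$d$ bundle $\cE$ of degree $M-N$. Its local sections are the $\C^d$-valued functions $\psi$ that are holomorphic except for at most simple poles at the $b_k$ and satisfy
\begin{equation}\label{eq:bundle}
\langle f_j|\psi(a_j)\rangle=0,\qquad \operatorname*{res}_{x=b_k}\psi\in\C|g_k\rangle.
\end{equation}
On the sphere, $\cE\cong\bigoplus_{\mu=1}^d\mathcal O(n_\mu)$ by the Birkhoff-Grothendieck theorem \cite{Gro}. Thus there is a rational matrix $R(w)$ whose columns form a frame of $\cE$ for finite $w$, and such that $R(w)\diag(w^{n_\mu})$ is holomorphic and invertible at $w=\infty$. In case IV we use instead the elliptic Cauchy matrix
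\begin{equation}\label{eq:C}
C(z)_{jk}\coloneqq\langle f_j|g_k\rangle\phi(a_j-b_k,z),
\end{equation}
where $\phi$ is the Kronecker function \eqref{eq:phi}.

\begin{theorem}[Solution of the constraints]\label{thm:data}
Let a seed be given.
\begin{enumerate}
\item[(a)] In cases I--III, completions always exist. They are exactly the functions
\begin{equation}\label{eq:UR}
U=(\partial_xR)R^{-1}+R\Theta R^{-1},
\end{equation}
where $\Theta_{\mu\nu}$ is an arbitrary polynomial in $w$ of degree at most $n_\mu-n_\nu$ (zero if $n_\mu<n_\nu$).
\item[(b)] In case I, $K=0$ if and only if $\deg\Theta_{\mu\nu}<n_\mu-n_\nu$ for all nonzero entries. So every seed has completions with $K=0$. For each of them, $Q-P$ is diagonalizable, with the integer eigenvalues $n_1,\ldots,n_d$.
\item[(c)] In case IV, completions exist if and only if $N=M$ and $\det C(z)\not\equiv0$. They then form an affine space over $H^0(\operatorname{End}\cE)$. Suppose moreover that $\det C$ vanishes at points $z_1,\ldots,z_d\notin\Lambda$ that are distinct modulo $\Lambda$, and choose $0\neq c^{\mu}\in\ker C(z_\mu)$. Then the completions are given by \eqref{eq:UR}, where $\Theta$ is an arbitrary constant diagonal matrix and $R$ has the columns $\sum_kc^\mu_k|g_k\rangle\phi(x-b_k,z_\mu)$.
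\end{enumerate}
\end{theorem}

The theorems are proved in Sections~\ref{sec:global} and~\ref{sec:data}. Appendix~\ref{app} lists the facts about special functions that we need.

\subsection{Remarks on the results}

\begin{enumerate}
\item The $a_j$ and $P_j$ are the poles and residues of the single-valued function $W(\cdot,t)$. Passing above or below a real point of $\Sigma$ therefore gives the same positions modulo $\Lambda$ and the same projectors, up to relabeling. In this sense every solution has a canonical continuation to all real times.

\item The times in $\Sigma$ and the times at which some $a_j-b_k\in\Lambda$ form a countable set, so the line $\ii s+\R$ avoids them for all but countably many $s\in\R$. Restarting at $t=\ii s$ with $s$ small shows that the data whose solution is finite and collision-free for all real $t$ are dense among admissible data.

\item The linearization of a \emph{single} sCM system in Lemma~\ref{lem:lin} is a tool, and its idea is not new. In cases I--III it is the projection method \cite{OP,GH}, whose use at collisions is studied in \cite{Wil}. In case IV it is a version of the loop group description of \cite{GN}. Related treatments use theta functions \cite{KBBT}, factorization problems \cite{Li}, or completed phase spaces \cite{BN}. That a Cauchy matrix intertwines Lax matrices is known from the discrete-time theory; see \cite{NP} for the spinless system and \cite{Zab} for case I with scalar $K$. The key to Theorem~\ref{thm:global} is that, for all admissible data and in all four cases, the Cauchy matrix intertwines the two linearizations. The background is then obtained from the dependence of the linearization on the spectral parameter.

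\item In \cite{BLL1,BLL2} the constraints are reduced to a problem in linear algebra. Theorem~\ref{thm:data} decides when such a problem is solvable and finds all solutions, with no genericity or Hermiticity assumption. The description of connections used in its proof is Krichever's \cite{Kri}, and the link between BTs and modifications of bundles is due to \cite{LOZ}. In cases II and III, prescribing $K$ (for instance $K=0$) is an affine condition on $\Theta$, since $2K=U|_{w=0}+U|_{w=\infty}$.

\item The background of \cite{BLL2} is $\ii K$, and the $b_j$ there are shifted by $\ii\delta$. The application in that paper to wave equations also requires the poles to stay in certain strips. We do not address that question.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:global}}\label{sec:global}

After fixing notation, we linearize each sCM system in Section~\ref{sub:lin} and show in Section~\ref{sub:prop} that the constraints propagate. Parts (a)--(d) are proved in Section~\ref{sub:cont}, and part (e) in Section~\ref{sub:example}.

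\subsection{Notation}

Let $E$ and $G$ be the matrices with columns $|e_j\rangle$ and $|g_j\rangle$, and let $F$ and $H$ be those with rows $\langle f_j|$ and $\langle h_j|$. Then $P=EF$ and $Q=GH$. Put $S\coloneqq FE$ and $A\coloneqq\diag(a_j)$. With $\phi$ as in \eqref{eq:phi}, define
\begin{equation}\label{eq:LB}
\begin{split}
L(z)_{jk}&\coloneqq\tfrac{\ii}{2}\dot a_j\delta_{jk}+(1-\delta_{jk})S_{jk}\phi(a_j-a_k,z),\\
B(z)_{jk}&\coloneqq2\ii(1-\delta_{jk})S_{jk}\phi_x(a_j-a_k,z),
\end{split}
\end{equation}
and define $C(z)$ by \eqref{eq:C} in all four cases. A tilde marks the corresponding object for the second system, so that $\tilde S=HG$. A superscript $\circ$ marks a value at $t=0$.

Let $L_0$ and $C_0$ be obtained from $L$ and $C$ by replacing $\phi(x,z)$ with $\alpha(x)$. In cases I--III, $B$ does not depend on $z$ and
\begin{equation}\label{eq:expand}
L(z)=L_0+\alpha(z)(S-1),\qquad C(z)=C_0+\alpha(z)FG.
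\end{equation}
In case IV, \eqref{eq:expand} holds up to $O(z)$ as $z\to0$, and $B(z)$ is holomorphic and $2\ii\delta$-periodic in the strip $|\re z|<2\ell$. In all cases, \eqref{eq:BT} is equivalent to
\begin{equation}\label{eq:BTmat}
L_0F-C_0H+FK=0,\qquad G\tilde L_0-EC_0+KG=0.
\end{equation}

In case I we have
\begin{equation}\label{eq:shiftI}
[A,L_0]=S-1,\qquad AC_0-C_0\tilde A=FG.
\end{equation}
In the other cases, put $X\coloneqq\ee^{2\kappa A}$. Let $\phi_\pm(x)\coloneqq\alpha(x)\pm\kappa$ in cases II and III. In case IV, let $\phi_-(x)\coloneqq\phi(x,z)$ and $\phi_+(x)\coloneqq\phi(x,z+2\ell)$, where $-2\ell<\re z<0$. We write $L_\pm$, $B_\pm$, and $C_\pm$ for the matrices built from $\phi_\pm$. Since $\phi_+(x)=\ee^{2\kappa x}\phi_-(x)$,
\begin{equation}\label{eq:shift}
L_+X=XL_-,\qquad C_+\tilde X=XC_-.
\end{equation}

\subsection{Linearization of one sCM system}\label{sub:lin}

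Consider a solution of the sCM system near $t=0$. Let $Y(t,z)$ solve $\dot Y=BY$ with $Y^\circ=1$, and put
\[
Y_0\coloneqq Y|_{z=0},\qquad \Gamma\coloneqq(\partial_zY)Y^{-1}\big|_{z=0}.
\]
In cases I--III, $Y$ does not depend on $z$, so $\Gamma=0$; we set $Y_\pm\coloneqq Y$. In case IV, $Y$ is holomorphic, invertible, and $2\ii\delta$-periodic for $|\re z|<2\ell$; we set $Y_-\coloneqq Y(z)$ and $Y_+\coloneqq Y(z+2\ell)$.

\begin{lemma}\label{lem:lin}
We have
\begin{equation}\label{eq:transport}
L=YL^\circ Y^{-1},\qquad F=Y_0F^\circ,\qquad E=E^\circ Y_0^{-1},
\end{equation}
\begin{equation}\label{eq:Gammadot}
\frac{\mathrm d}{\mathrm dt}(E\Gamma F)=\ii\sum_{j\neq k}P_jP_k\rho'(a_j-a_k),
\end{equation}
and
\begin{equation}\label{eq:Z}
\begin{aligned}
Y^{-1}AY&=Z\coloneqq A^\circ-2\ii tL_0^\circ&&\text{(case I)},\\
Y_+^{-1}XY_-&=Z\coloneqq X^\circ\exp(-4\ii\kappa tL_-^\circ)&&\text{(cases II--IV)}.
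\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Write $a_{jk}\coloneqq a_j-a_k$. By \eqref{eq:phiexp}, equations \eqref{eq:sCMb} read $\dot F=B(0)F$ and $\dot E=-EB(0)$. This gives the last two formulas in \eqref{eq:transport}. Using $S_{jj}=1$, it also gives
\[
\dot S_{jk}=2\ii\sum_{l\neq j,k}S_{jl}S_{lk}\big(V(a_{lk})-V(a_{jl})\big)\qquad(j\neq k).
\]
On the other hand, by \eqref{eq:id1} and \eqref{eq:id2},
\begin{align*}
[B,L]_{jk}&=S_{jk}\dot a_{jk}\phi_x(a_{jk},z)+2\ii\phi(a_{jk},z)\sum_{l\neq j,k}S_{jl}S_{lk}\big(V(a_{lk})-V(a_{jl})\big)\qquad(j\neq k),\\
[B,L]_{jj}&=-2\ii\sum_{l\neq j}S_{jl}S_{lj}V'(a_{jl}).
\end{align*}
Together with \eqref{eq:sCMa}, these show that $\dot L=[B,L]$, which proves the first formula in \eqref{eq:transport}.

Next, $E\Gamma F=E^\circ(Y^{-1}\partial_zY)|_{z=0}F^\circ$, and the time derivative of $Y^{-1}\partial_zY$ is $Y^{-1}(\partial_zB)Y$. So the left side of \eqref{eq:Gammadot} is $E(\partial_zB)(0)F$, which equals the right side by \eqref{eq:phiexp}.

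In case I, $\dot A-[B,A]=-2\ii L_0$ by inspection. In the other cases, differentiating $\phi_+=\ee^{2\kappa x}\phi_-$ in $x$ shows that $B_+X-XB_-$ is the off-diagonal part of $4\ii\kappa XL_-$. Since $\dot X$ is the diagonal part of $-4\ii\kappa XL_-$,
\[
\dot X-B_+X+XB_-=-4\ii\kappa XL_-.
\]
By \eqref{eq:transport}, the left sides of \eqref{eq:Z} therefore solve $\dot Z=-2\ii L_0^\circ$ and $\dot Z=-4\ii\kappa ZL_-^\circ$, respectively.
\end{proof}

\subsection{Propagation of the constraints}\label{sub:prop}

\begin{lemma}\label{lem:inter}
For admissible data, with the velocities given by \eqref{eq:BT}, we have $L_0C_0=C_0\tilde L_0$ in case I and $L_-C_-=C_-\tilde L_-$ in cases II--IV.
\end{lemma}

\begin{proof}
By \eqref{eq:BTmat}, the matrix
\begin{align*}
\Omega&\coloneqq(S-1)C_0+L_0FG-FG\tilde L_0-C_0(\tilde S-1)\\
&\phantom{:}=(L_0F-C_0H)G-F(G\tilde L_0-EC_0)
\end{align*}
equals $-FKG+FKG=0$.

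In case I, \eqref{eq:shiftI} shows that $\Delta\coloneqq L_0C_0-C_0\tilde L_0$ satisfies $A\Delta-\Delta\tilde A=\Omega=0$. As $a_j\neq b_k$, we get $\Delta=0$.

In the other cases, \eqref{eq:shift} shows that $\Delta_\pm\coloneqq L_\pm C_\pm-C_\pm\tilde L_\pm$ satisfy $\Delta_+\tilde X=X\Delta_-$. In cases II and III, $\Delta_+-\Delta_-=2\kappa\Omega=0$. As $X$ and $\tilde X$ have no common eigenvalue, $\Delta_-=0$. In case IV,
\[
L(z)C(z)-C(z)\tilde L(z)=z^{-2}F(P-Q)G+z^{-1}\Omega+O(1)\qquad(z\to0),
\]
so this matrix is holomorphic for $|\re z|<2\ell$. Each entry vanishes by Lemma~\ref{lem:vanish}.
\end{proof}

Now fix admissible data. Solve the two sCM systems near $t=0$, with the initial velocities given by \eqref{eq:BT}, and define $K$ by \eqref{eq:Kdot}. By Lemma~\ref{lem:lin}, $P$ and $Q$ are constant and
\begin{equation}\label{eq:K}
K=K^\circ+E\Gamma F-G\tilde\Gamma H.
\end{equation}

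\begin{lemma}\label{lem:prop}
Near $t=0$, these functions satisfy \eqref{eq:BT}, and
\begin{equation}\label{eq:C0}
C_0=Y_0C_0^\circ\tilde Y_0^{-1}+\Gamma FG-FG\tilde\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\hat C(z)\coloneqq YC^\circ(z)\tilde Y^{-1}$ equals $C(z)$. Define $\hat C_0$ and $\hat C_\pm$ in the same way. Note that $Y_0F^\circ G^\circ\tilde Y_0^{-1}=FG$.

In case I, Lemma~\ref{lem:inter} and \eqref{eq:shiftI} give $ZC_0^\circ-C_0^\circ\tilde Z=F^\circ G^\circ$. By \eqref{eq:Z}, $A\hat C_0-\hat C_0\tilde A=FG$, and this equation has the unique solution $C_0$.

In cases II--IV, Lemma~\ref{lem:inter} and \eqref{eq:shift} give $C_+^\circ\tilde Z=ZC_-^\circ$. By \eqref{eq:Z},
\[
\hat C_+\tilde X=Y_+C_+^\circ\tilde Z\tilde Y_-^{-1}=Y_+ZC_-^\circ\tilde Y_-^{-1}=X\hat C_-.
\]
In cases II and III we also have $\hat C_+-\hat C_-=2\kappa FG$. These two equations have the unique solution $\hat C_\pm=C_\pm$. In case IV, $\hat C$ and $C$ have the same residue $FG$ at $z=0$, so $\hat C-C$ is holomorphic for $|\re z|<2\ell$. It vanishes by Lemma~\ref{lem:vanish}.

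Insert \eqref{eq:expand} and $Y=(1+z\Gamma+O(z^2))Y_0$ into $C=\hat C$ and $L=YL^\circ Y^{-1}$. The constant terms at $z=0$ give \eqref{eq:C0} and
\[
L_0=Y_0L_0^\circ Y_0^{-1}+[\Gamma,FE],\qquad \tilde L_0=\tilde Y_0\tilde L_0^\circ\tilde Y_0^{-1}+[\tilde\Gamma,HG].
\]
Using \eqref{eq:transport}, and \eqref{eq:BTmat} at $t=0$, we find
\begin{align*}
L_0F-C_0H&=-F(K^\circ+E\Gamma F-G\tilde\Gamma H)+\Gamma F(P-Q),\\
G\tilde L_0-EC_0&=-(K^\circ+E\Gamma F-G\tilde\Gamma H)G+(P-Q)G\tilde\Gamma.
\end{align*}
The last terms vanish, because $\Gamma$ and $\tilde\Gamma$ are zero in cases I--III and $P=Q$ in case IV. By \eqref{eq:K}, what remains is \eqref{eq:BTmat}.
\end{proof}

We have constructed a solution of the first-order system near $t=0$. It is unique: contracting \eqref{eq:BT} with $|e_j\rangle$ and $\langle h_j|$ shows that any solution solves a determined system whose right side is holomorphic near the initial point.

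\subsection{Continuation to all times}\label{sub:cont}

For small $t$, put
\begin{equation}\label{eq:Wloc}
W(x,t)\coloneqq\sum_jP_j\alpha(x-a_j)+E\Gamma F.
\end{equation}
Then \eqref{eq:Uglobal} follows from \eqref{eq:K}. In cases I--III, Lemma~\ref{lem:lin} gives
\begin{equation}\label{eq:W13}
W=\begin{cases}
E^\circ(x-Z)^{-1}F^\circ&\text{(case I)}\\
\kappa E^\circ(\ee^{2\kappa x}+Z)(\ee^{2\kappa x}-Z)^{-1}F^\circ&\text{(cases II and III)},
\end{cases}
\end{equation}
which is meromorphic on $\C^2$.

In case IV, the resolvent is replaced by the inverse of a difference operator. Let $\cH$ be the Hilbert space of $\C^{N\times d}$-valued series
\[
u(z)=\sum_{n\in\Z}u_n\ee^{2\kappa nz},\qquad\sum_{n\in\Z}\ee^{4\kappa\ell|n|}\|u_n\|^2<\infty.
\]
Such a $u$ is holomorphic for $|\re z|<\ell$ and has $L^2$ boundary values, and $u\mapsto u(0)$ is bounded. Let $\cH'$ be the space of $\C^{N\times d}$-valued $L^2$ functions on the circle $(-\ell+\ii\R)/2\ii\delta\Z$. Define $\cT(x,t)\colon\cH\to\cH'$ and $r(x,t)\in\cH'$ by
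\begin{align*}
(\cT u)(z)&\coloneqq u(z+2\ell)-\ee^{-2\kappa x}Z(t,z)u(z),\\
r(z)&\coloneqq\big(\alpha(z+2\ell)-\ee^{-2\kappa x}Z(t,z)\alpha(z)\big)F^\circ.
\end{align*}
Both are entire in $(x,t)$ and are built from the initial data alone.

\begin{lemma}\label{lem:fred}
In case IV, $\cT^{-1}$ is meromorphic on $\C^2$, and
\begin{equation}\label{eq:W4}
W(x,t)=E^\circ\big(\cT(x,t)^{-1}r(x,t)\big)(0).
\end{equation}
\end{lemma}

\begin{proof}
Write $z=-\ell+\ii y$ on the circle, and identify $\cH$ with $\cH'$ by $u\mapsto\sum_n\ee^{2\kappa\ell|n|}u_n\ee^{2\ii\kappa ny}$. Let $\Pi_+$ and $\Pi_-$ be the projections onto the modes $n\geq0$ and $n<0$. The maps taking $u$ to its boundary values on $\re z=\pm\ell$ differ from $\Pi_\pm$ by compact operators. So, modulo compact operators, $\cT=\Pi_+-\ee^{-2\kappa x}Z\Pi_-$. The function $Z$ is continuous and invertible on the circle, and multiplication by it commutes with $\Pi_\pm$ modulo compact operators. Hence $\Pi_+-\ee^{2\kappa x}Z^{-1}\Pi_-$ inverts $\cT$ modulo compact operators, and $\cT$ is Fredholm at every point of $\C^2$.

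At $t=0$, $\cT$ multiplies the $j$th row of the $n$th mode by $\ee^{2\kappa n\ell}-\ee^{2\kappa(a_j^\circ-x-n\ell)}$. It is therefore invertible when $x-a_j^\circ\notin\Lambda$ for all $j$, and its index is zero everywhere. Near any point, we can then choose a constant operator $\mathcal K$ of finite rank such that $\cT+\mathcal K$ is invertible. There, $\cT$ is invertible exactly where the finite determinant $\det(1-(\cT+\mathcal K)^{-1}\mathcal K)$ is nonzero. The set of points near which $\cT$ is nowhere invertible is thus open and closed, and so it is empty. Cramer's rule shows that $\cT^{-1}$ is meromorphic.

Now take $(x,t)$ near a point $(x_0,0)$ at which $\cT$ is invertible, and put
\[
v(z)\coloneqq Y(t,z)^{-1}\diag\big(\phi(a_j-x,z)\big)F.
\]
By \eqref{eq:quasi} and \eqref{eq:Z}, $v(z+2\ell)=\ee^{-2\kappa x}Z(t,z)v(z)$. The residue of $v$ at $z=0$ is $F^\circ$. So $u\coloneqq\alpha F^\circ-v$ lies in $\cH$ and solves $\cT u=r$. Since $\alpha(z)=1/z+O(z)$, the matrix $-E^\circ u(0)$ is the constant Laurent coefficient of $E^\circ v$ at $z=0$. By \eqref{eq:phiexp} and \eqref{eq:transport}, this coefficient is $\sum_jP_j\alpha(a_j-x)-E\Gamma F=-W$. This proves \eqref{eq:W4} on an open set, and hence for all $x$ and small $t$.
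\end{proof}

Part (b) is proved. We next recover the particles from $W$.

\begin{lemma}\label{lem:poles}
There is a closed discrete set $\Sigma_a\not\ni0$ such that the $a_j$ and $P_j$ continue holomorphically along all paths in $\C\setminus\Sigma_a$, with the $a_j$ distinct modulo $\Lambda$. At $t_*\in\Sigma_a$, the $a_j$ are holomorphic and the $P_j$ are meromorphic in some root $(t-t_*)^{1/m}$. In cases I--III, $\Sigma_a$ is the set of collision times, and in case I it has at most $N(N-1)$ points.
\end{lemma}

\begin{proof}
In cases I--III, let $\Sigma_a$ be the zero set of the discriminant of the characteristic polynomial of $Z(t)$. The discriminant is entire and nonzero at $t=0$, and in case I it is a polynomial of degree at most $N(N-1)$. By \eqref{eq:Z}, the eigenvalues $\lambda_j$ of $Z$ are the $a_j$ in case I. In cases II and III they are the $\ee^{2\kappa a_j}$, and they never vanish since $Z$ is invertible. Moreover,
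\[
P_j=E^\circ\prod_{k\neq j}\frac{Z-\lambda_k}{\lambda_j-\lambda_k}\,F^\circ.
\]
The claims follow, because the roots of a monic polynomial with holomorphic coefficients are holomorphic where they are simple and have Puiseux expansions elsewhere.

In case IV, \eqref{eq:Wloc} gives $W(x+2\ii\delta,t)=W(x,t)$ and $W(x+2\ell,t)=W(x,t)+2\kappa P$ for small $t$, hence for all $t$. So the polar set of $W$ is an analytic curve in $(\C/\Lambda)\times\C$. Its components of the form $t=\text{const}$ lie over a closed discrete set $\Sigma_1\not\ni0$. The union of the other components projects to the $t$-plane properly and with finite fibers. It is therefore a branched covering, and each of its irreducible components maps onto $\C$. Over small $t$, it consists of the $N$ graphs $x=a_j(t)$, along which $W$ has simple poles. Hence the covering has $N$ sheets, and $W$ has a simple pole along each of its components. Let $\Sigma_2$ be the closed discrete set over which the fiber has fewer than $N$ points, and put $\Sigma_a\coloneqq\Sigma_1\cup\Sigma_2$.

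The $a_j$ continue along all paths in $\C\setminus\Sigma_a$ as the sheets of the covering. Along such a path, $W\prod_k\vartheta(x-a_k)$, with $\vartheta$ as in Appendix~\ref{app}, has no polar divisor and is thus holomorphic. Its value at $x=a_j$ is $P_j\prod_{k\neq j}\vartheta(a_j-a_k)$, so $P_j$ continues as well. Near $t_*\in\Sigma_a$, the sheets are holomorphic in $\xi=(t-t_*)^{1/m}$ for some $m$. For some $n\geq0$, the function $\xi^nW\prod_k\vartheta(x-a_k)$ is then holomorphic in $(x,\xi)$. Setting $x=a_j$ shows that $P_j$ is meromorphic in $\xi$.
\end{proof}

Let $\Sigma$ be the union of $\Sigma_a$ and the corresponding set for the second system. Once the positions and projectors are known, \eqref{eq:sCMb} and $\dot Y=BY$ are linear equations with holomorphic coefficients, and \eqref{eq:Kdot} is a quadrature. So the spins, $Y$, $\tilde Y$, and $K$ continue along all paths in $\C\setminus\Sigma$, and the identities proved near $t=0$ persist. In particular, the right side of \eqref{eq:C0} stays holomorphic, while the entries of its left side are $\langle f_j|g_k\rangle\alpha(a_j-b_k)$. This proves (a).

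Parts (c) and (d) follow from Lemma~\ref{lem:poles}. For the claim about $K$, solve \eqref{eq:U} for $K$ at a fixed generic $x$ and use (b).

\subsection{A singularity without collisions}\label{sub:example}

We prove (e), numbering the particles from $0$ to $3$. Let $(\omega_0,\ldots,\omega_3)\coloneqq(0,\ell,\ii\delta,\ell+\ii\delta)$. Let $\sigma_0\coloneqq1$, let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and define signs $\chi_{mj}$ by $\sigma_j\sigma_m\sigma_j=\chi_{mj}\sigma_m$. The functions
\[
\gamma_m(x)\coloneqq\frac12\sum_{j=0}^3\chi_{mj}\big(\alpha(x-\omega_j)+\alpha(x+\omega_j)\big)
\]
are odd and have residue $\chi_{mj}$ at $\omega_j$. The difference $\gamma_m(x+\omega_j)-\chi_{mj}\gamma_m(x)$ is elliptic and has no poles, so it is constant. For $m\geq1$, $\gamma_m$ is itself elliptic, so this difference is odd and vanishes.

Choose $a,b$ such that $2(a-b)\notin\Lambda$ and $D\coloneqq\diag(\gamma_m(a-b))_{m=1}^3$ is invertible. For $p,q\in\C^3$ with $p\cdot p=q\cdot q=0$ and $p\cdot Dq\neq0$, where the product is bilinear, put
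\[
s\coloneqq\pm\ii\,\frac{p\times Dq}{p\cdot Dq},\qquad s'\coloneqq\pm\ii\,\frac{q\times Dp}{p\cdot Dq}.
\]
Then $s\cdot s=s'\cdot s'=1$. We can arrange that $s_1s_2s_3\neq0$: if $q$ has no zero component, then $p\cdot Dq$ and the components of $p\times Dq$ are nonzero linear forms in $p$, and the cone $p\cdot p=0$ is irreducible and spans $\C^3$.

The matrices $p\cdot\sigma$ and $q\cdot\sigma$ are nilpotent of rank one. Let $\langle f_0|$ span the rows of the first, and let $|g_0\rangle$ span the columns of the second. Since $\tr((v\cdot\sigma)(p\cdot\sigma))=2v\cdot p$, the row $\langle f_0|$ is a left eigenvector of $v\cdot\sigma$ exactly when $v\cdot p=0$. Likewise, $|g_0\rangle$ is a right eigenvector exactly when $v\cdot q=0$. We can therefore fix the signs above so that the rank-one projectors
\[
P_0\coloneqq\tfrac12(1+s\cdot\sigma),\qquad Q_0\coloneqq\tfrac12(1+s'\cdot\sigma)
\]
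satisfy $\langle f_0|P_0=\langle f_0|$ and $Q_0|g_0\rangle=|g_0\rangle$. With $s_0=s_0'=1$, define
\[
U(x)\coloneqq\frac12\sum_{m=0}^3\big(s_m\gamma_m(x-a)-s_m'\gamma_m(x-b)\big)\sigma_m.
\]
Then $U(x+\omega_j)=\sigma_jU(x)\sigma_j$. So $U$ is elliptic and has the form \eqref{eq:U}, with $P=Q$ and
\begin{equation}\label{eq:sym}
a_j=a+\omega_j,\quad b_j=b+\omega_j,\quad P_j=\sigma_jP_0\sigma_j,\quad Q_j=\sigma_jQ_0\sigma_j.
\end{equation}
Up to scalar matrices, the constant Laurent coefficients of $U$ at $a$ and $b$ are $-\frac12(Ds')\cdot\sigma$ and $-\frac12(Ds)\cdot\sigma$. Since $Ds'\cdot p=Ds\cdot q=0$, \eqref{eq:BT} holds for $j=0$, and by symmetry it holds for all $j$. The data are thus admissible, and all eight velocities equal $-\ii\sum_{m=0}^3s_ms_m'\gamma_m(a-b)$.

Because $V'(\omega_m)=0$ for $m\geq1$, the sCM equations preserve the form \eqref{eq:sym}, and the velocities are constant. The equation $\dot P_0=-2\ii\sum_{m=1}^3V(\omega_m)[P_0,P_m]$ becomes the Euler top
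\[
\dot s=4\,s\times Js,\qquad J\coloneqq\diag\big(V(\omega_m)\big)_{m=1}^3.
\]
The entries of $J$ are distinct. Hence $s_2^2$ and $s_3^2$ are nonconstant affine functions of $y\coloneqq s_1^2$, and $\dot y^2$ is a cubic polynomial in $y$. Also $\dot y(0)\neq0$, since $s_1s_2s_3\neq0$. So $y$ is, up to affine changes of $y$ and $t$, a possibly degenerate Weierstrass $\wp$-function, and it has a pole $t_*\in\C$.

Choose $\varepsilon>0$ such that the horizontal segment $[t_*-\varepsilon,t_*)$ misses $\Sigma$. By (a), the data at time $t_*-\varepsilon$ are admissible. Taken as initial data, they give a solution for which $P_0$ becomes unbounded as $t\uparrow\varepsilon$, while all differences of positions are constant. This completes the proof of Theorem~\ref{thm:global}.

\section{Proof of Theorem~\ref{thm:data}}\label{sec:data}

\subsection{Completions as connections}

\begin{lemma}\label{lem:conn}
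A meromorphic matrix function $U(x)$ is a completion of the seed if and only if it is $\Lambda$-periodic, the operator $\partial_x-U$ preserves local sections of $\cE$ at every finite $x$, and, in cases I--III, $U$ is bounded at $w=\infty$ and (in cases II and III) at $w=0$.
\end{lemma}

\begin{proof}
If $\Phi$ is a local frame of $\cE$, then $\partial_x-U$ preserves local sections exactly when $\Phi^{-1}(U\Phi-\partial_x\Phi)$ is holomorphic. Away from the $a_j$ and $b_k$, this says that $U$ is holomorphic.

At $a_j$, choose a basis in which $\langle f_j|$ is the first coordinate. Put $y\coloneqq x-a_j$ and $\Phi\coloneqq\diag(y,1,\ldots,1)$. The condition is that
\[
U_{11}-1/y,\qquad U_{1\mu}/y,\qquad yU_{\mu1},\qquad U_{\mu\nu}\qquad(\mu,\nu>1)
\]
be holomorphic. Equivalently, $U$ has a simple pole with residue $|e_j\rangle\langle f_j|$, where $\langle f_j|e_j\rangle=1$, and $\langle f_j|$ is a left eigenvector of the constant Laurent coefficient. This is the first line of \eqref{eq:BT}.

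At $b_k$, take $|g_k\rangle$ as the first basis vector, $y\coloneqq x-b_k$, and $\Phi\coloneqq\diag(1/y,1,\ldots,1)$. Now $U_{11}+1/y$, $yU_{1\mu}$, $U_{\mu1}/y$, and $U_{\mu\nu}$ must be holomorphic. This gives a residue $-|g_k\rangle\langle h_k|$ with $\langle h_k|g_k\rangle=1$, and the second line of \eqref{eq:BT}.

Finally, by Liouville's theorem and the residue theorem, a function with these poles has the stated periodicity and boundedness exactly when it has the form \eqref{eq:U}, with $P=Q$ in case IV.
\end{proof}

\subsection{Cases I--III}

Write a $\Lambda$-periodic $U$ in the form \eqref{eq:UR}. Here $\partial_x=\partial_w$ in case I and $\partial_x=2\kappa w\partial_w$ otherwise. By Lemma~\ref{lem:conn}, the conditions at finite $w$, including $w=0$, say that $\Theta$ is entire in $w$.

Let $n\coloneqq\diag(n_\mu)$ and $R=R_\infty w^{-n}$, so that $R_\infty$ is holomorphic and invertible at infinity. Then $(\partial_xR)R^{-1}$ is bounded there. So $U$ is bounded at infinity if and only if $w^{-n}\Theta w^n$ is, that is, if and only if $\Theta_{\mu\nu}=O(w^{n_\mu-n_\nu})$. This proves (a).

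In case I, $(\partial_xR)R^{-1}=O(1/x)$. Hence $K=U(\infty)$ vanishes exactly when $x^{-n}\Theta x^n\to0$, which is the degree condition in (b). In that case $x^{-n}\Theta x^n=\Theta_1/x+O(x^{-2})$, where $(\Theta_1)_{\mu\nu}=0$ unless $n_\mu>n_\nu$. Therefore
\[
Q-P=-\lim_{x\to\infty}xU(x)=R_\infty(\infty)(n-\Theta_1)R_\infty(\infty)^{-1}.
\]
The matrix $n-\Theta_1$ is block triangular, and its diagonal blocks are distinct scalars. It is thus similar to $n$, which proves (b).

\subsection{Case IV}

By Lemma~\ref{lem:conn}, completions are the holomorphic connections on $\cE$. If there are any, they form an affine space over $H^0(\operatorname{End}\cE)$. The condition $N=M$ is necessary, and we assume it, so that $\deg\cE=0$.

Let $\cL_z$ be the line bundle whose sections satisfy $\psi(x+2\ii\delta)=\psi(x)$ and $\psi(x+2\ell)=\ee^{2\kappa z}\psi(x)$. Every line bundle of degree zero is isomorphic to $\cL_z$ for a unique $z\in\C/\Lambda$. We use two classical theorems.
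\begin{itemize}
\item A bundle on a compact Riemann surface has a holomorphic connection if and only if all its indecomposable summands have degree zero (Weil's theorem; see \cite{At1}).
\item An indecomposable bundle $\mathcal F$ of degree zero on $\C/\Lambda$ satisfies $H^0(\mathcal F\otimes\cL_z)\neq0$ for exactly one $z\in\C/\Lambda$ \cite[Theorem~5]{At2}.
\end{itemize}
For $z\notin\Lambda$, subtracting the polar parts and applying Lemma~\ref{lem:vanish} shows that every section of $\cE\otimes\cL_z$ has the form $\sum_kc_k|g_k\rangle\phi(x-b_k,z)$. The conditions \eqref{eq:bundle} at the $a_j$ read $C(z)c=0$. Thus
\[
H^0(\cE\otimes\cL_z)\cong\ker C(z)\qquad(z\notin\Lambda).
\]

Suppose that $\det C(z)\neq0$ for some $z$. By the Riemann-Roch theorem, no summand of $\cE$ has positive degree. All summands then have degree zero, and a connection exists. Conversely, if a connection exists, then $\cE$ is a sum of at most $d$ indecomposable bundles of degree zero. So $\det C$ vanishes at no more than $d$ nonzero points of $\C/\Lambda$.

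If it vanishes at $d$ such points $z_\mu$, there are $d$ summands, and $\cE\cong\bigoplus_\mu\cL_{z_\mu}^{-1}$. The $\mu$th column of $R$ in (c) is a nonzero section of $\cE\otimes\cL_{z_\mu}$, so it spans the $\mu$th summand at every point. Hence \eqref{eq:UR} is a connection for every constant diagonal $\Theta$. The summands are pairwise non-isomorphic, so $H^0(\operatorname{End}\cE)$ has dimension $d$ and there are no other connections. This completes the proof of Theorem~\ref{thm:data}.

\appendix
\section{Special functions}\label{app}

In every case, $\alpha$ is odd, $\alpha(z)=1/z+O(z)$ as $z\to0$, and $V$ is even and $\Lambda$-periodic. In case IV, $V-\wp$ is constant, $\alpha(z+2\ii\delta)=\alpha(z)$, and $\alpha(z+2\ell)=\alpha(z)+2\kappa$. In that case, let $\vartheta$ be the odd entire function with $\vartheta'/\vartheta=\alpha$ and $\vartheta'(0)=1$; it is the Weierstrass sigma function times a Gaussian. We define
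\begin{equation}\label{eq:phi}
\phi(x,z)\coloneqq\begin{cases}
\alpha(x)+\alpha(z)&\text{(cases I--III)}\\
\vartheta(x+z)/\big(\vartheta(x)\vartheta(z)\big)&\text{(case IV)}.
\end{cases}
\end{equation}
This function is symmetric in $x$ and $z$. As $z\to0$,
\begin{equation}\label{eq:phiexp}
\phi(x,z)=\frac1z+\alpha(x)+O(z),\qquad\phi_x(x,z)=-V(x)+\frac z2\rho'(x)+O(z^2).
\end{equation}
It satisfies the standard identities underlying the Lax pair \cite{OP,KBBT},
\begin{gather}
\phi(x,z)\phi_x(y,z)-\phi_x(x,z)\phi(y,z)=\phi(x+y,z)\big(V(x)-V(y)\big),\label{eq:id1}\\
\phi(x,z)\phi(-x,z)=V(z)-V(x),\label{eq:id2}
\end{gather}
where $\phi_x$ is the derivative in the first argument. In case IV,
\begin{equation}\label{eq:quasi}
\phi(x,z+2\ii\delta)=\phi(x,z),\qquad\phi(x,z+2\ell)=\ee^{2\kappa x}\phi(x,z).
\end{equation}

\begin{lemma}\label{lem:vanish}
In case IV, let $u$ be holomorphic and $2\ii\delta$-periodic for $|\re z|<2\ell$. Suppose that $u(z+2\ell)=\ee^{2\kappa c}u(z)$ for $-2\ell<\re z<0$, where $c\notin\Lambda$. Then $u=0$.
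\end{lemma}

\begin{proof}
Expand $u=\sum_nu_n\ee^{2\kappa nz}$. Then $(\ee^{4\kappa n\ell}-\ee^{2\kappa c})u_n=0$, and the first factor is nonzero because $c\notin\Lambda$.
\end{proof}

\section*{Data Availability}

This work is theoretical and uses no data.

\begin{thebibliography}{99}

\bibitem{GH} J.~Gibbons and T.~Hermsen. A generalisation of the Calogero-Moser system. \emph{Physica D}, 11:337--348, 1984.

\bibitem{KBBT} I.~Krichever, O.~Babelon, E.~Billey, and M.~Talon. Spin generalization of the Calogero-Moser system and the matrix KP equation. In \emph{Topics in Topology and Mathematical Physics}, pages 83--120. American Mathematical Society, 1995.

\bibitem{GHW} J.~Gibbons, T.~Hermsen, and S.~Wojciechowski. A B\"acklund transformation for a generalised Calogero-Moser system. \emph{Phys. Lett. A}, 94:251--253, 1983.

\bibitem{Zab} A.~Zabrodin. Time discretization of the spin Calogero-Moser model and the semi-discrete matrix KP hierarchy. \emph{J. Math. Phys.}, 60:033502, 2019.

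\bibitem{PZ} V.V.~Prokofev and A.V.~Zabrodin. Matrix Kadomtsev-Petviashvili hierarchy and spin generalization of trigonometric Calogero-Moser hierarchy. \emph{Proc. Steklov Inst. Math.}, 309:225--239, 2020.

\bibitem{BLL1} B.K.~Berntson, E.~Langmann, and J.~Lenells. Spin generalizations of the Benjamin-Ono equation. \emph{Lett. Math. Phys.}, 112:50, 2022.

\bibitem{BLL2} B.K.~Berntson, E.~Langmann, and J.~Lenells. Elliptic soliton solutions of the spin non-chiral intermediate long-wave equation. arXiv:2211.13791.

\bibitem{Ber} B.K.~Berntson. Consistency of the B\"acklund transformation for the spin Calogero-Moser system. arXiv:2207.05002.

\bibitem{Gro} A.~Grothendieck. Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann. \emph{Amer. J. Math.}, 79:121--138, 1957.

\bibitem{OP} M.A.~Olshanetsky and A.M.~Perelomov. Classical integrable finite-dimensional systems related to Lie algebras. \emph{Phys. Rep.}, 71:313--400, 1981.

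\bibitem{Wil} G.~Wilson. Collisions of Calogero-Moser particles and an adelic Grassmannian. \emph{Invent. Math.}, 133:1--41, 1998.

\bibitem{GN} A.~Gorsky and N.~Nekrasov. Elliptic Calogero-Moser system from two dimensional current algebra. arXiv:hep-th/9401021.

\bibitem{Li} L.-C.~Li. A class of integrable spin Calogero-Moser systems II: exact solvability. arXiv:math-ph/0506026.

\bibitem{BN} D.~Ben-Zvi and T.~Nevins. Flows of Calogero-Moser systems. arXiv:math/0603722.

\bibitem{NP} F.W.~Nijhoff and G.-D.~Pang. A time-discretized version of the Calogero-Moser model. \emph{Phys. Lett. A}, 191:101--107, 1994.

\bibitem{Kri} I.~Krichever. Isomonodromy equations on algebraic curves, canonical transformations and Whitham equations. arXiv:hep-th/0112096.

\bibitem{LOZ} A.M.~Levin, M.A.~Olshanetsky, and A.~Zotov. Hitchin systems -- symplectic Hecke correspondence and two-dimensional version. arXiv:nlin/0110045.

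\bibitem{At1} M.F.~Atiyah. Complex analytic connections in fibre bundles. \emph{Trans. Amer. Math. Soc.}, 85:181--207, 1957.

\bibitem{At2} M.F.~Atiyah. Vector bundles over an elliptic curve. \emph{Proc. London Math. Soc.} (3), 7:414--452, 1957.

\end{thebibliography}

\end{document}
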